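\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rL}{\mathring{L}}
\newcommand{\rH}{\mathring{H}}

\begin{document}

\title[A Lyapunov functional for Kuramoto--Sivashinsky with shear]
{A short proof of global existence for the two-dimensional
Kuramoto--Sivashinsky equation with a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coti Zelati, Dolce, Feng and Mazzucato showed that a strong shear flow yields
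global solutions of the two-dimensional Kuramoto--Sivashinsky equation for
arbitrary $L^2$ data, provided no mode transverse to the flow is linearly
unstable. We give an elementary, self-contained proof. It rests on one Lyapunov
functional, obtained by adding to the energy a weighted correlation of the
solution with a vertical translate of itself. No mixing or semigroup estimate is
used. The proof applies to every bounded profile whose level sets have measure
zero.
\end{abstract}

\keywords{Kuramoto--Sivashinsky, shear flow, global existence, Lyapunov
functional, hypocoercivity}
\subjclass[2020]{35K25, 35K58, 76E06, 76F25}

\maketitle

\section{Introduction}\label{s:intro}

This article concerns the Kuramoto--Sivashinsky equation (KSE), a model for
unstable flame fronts, on the torus $\T^2$ with periods $L_1$ in $x$ and $L_2$
in $y$. When the front is carried by a shear flow $(u(y),0)$ of amplitude $A>0$,
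the equation reads
\begin{equation}\label{eq:A}
\pa_t\phi+A\,u(y)\pa_x\phi+\tfrac12|\nabla\phi|^2+\Delta^2\phi+\Delta\phi=0 .
\end{equation}
Setting $\nu=A^{-1}$ and taking $At$ as the time variable turns it into
\begin{equation}\label{eq:nu}
\pa_t\phi+u(y)\pa_x\phi+\tfrac{\nu}{2}|\nabla\phi|^2+\nu\Delta^2\phi+\nu\Delta\phi=0 .
\end{equation}

The obstacle to global existence is that the nonlinearity neither cancels nor
has a sign in the $L^2$ energy balance. Without advection, global solutions are
known in special regimes, such as thin domains \cite{ST92} or small data with
few growing modes \cite{AM19,AM21}; see \cite{AMM26} for a recent account. Feng
and Mazzucato \cite{FM22} obtained global solutions for large data by adding a
flow with small dissipation time. A shear flow does not act on functions of $y$
alone, so it is not of this kind. Coti Zelati, Dolce, Feng and Mazzucato
\cite{CZDFM} nevertheless proved global existence for \eqref{eq:nu} when $\nu$
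is small, $L_2<2\pi$, and $u$ is smooth with finitely many critical points, all
of finite order.

Their proof has several layers. A mixing estimate \cite{BCZ17} is converted, by
\cite{CZDE20}, into a decay rate for the semigroup generated by
$-u\pa_x-\nu\Delta^2$. That rate is inserted in Duhamel's formula for the local
mild solution of \cite{FM22}, and a bootstrap in the manner of \cite{BH17} is
closed by iterating over intervals whose length is the enhanced dissipation
time. The same scheme is used in three dimensions in \cite{FSW} and is presented
in the survey \cite{MFN}. Our purpose is to show that all of these layers can be
replaced by one differential inequality.

As in \cite{CZDFM}, we split a function $g\in L^2(\T^2)$ into
\[
\av{g}(y)=\frac1{L_1}\int_0^{L_1}g(x,y)\,\dd x ,\qquad g_{\neq}=g-\av{g},
\]
and we write $\rL^2$ and $\rH^2$ for the subspaces of $L^2(\T^2)$ and
$H^2(\T^2)$ on which $\av{g}=0$. A \emph{global weak solution} is a function
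that belongs to $L^2(0,T;H^2)\cap H^1(0,T;H^{-2})\subset C([0,T];L^2)$ for all
$T<\infty$ and satisfies the equation in $H^{-2}$ for a.e.\ $t$.

\begin{theorem}\label{t:main}
Let $L_1>0$ and $0<L_2<2\pi$, and let $u\in L^\infty(\T^1)$ be a real function
all of whose level sets have measure zero. For every $\phi_0\in L^2(\T^2)$ there
is $\nu_0\in(0,1)$, depending only on $L_1$, $L_2$, $u$ and $\|\phi_0\|_{L^2}$,
such that for $0<\nu<\nu_0$ equation \eqref{eq:nu} has a global weak solution
with $\phi(0)=\phi_0$. It satisfies
\[
\phi\in L^\infty(0,\infty;L^2),\qquad \Delta\phi\in L^2(0,\infty;L^2).
\]
In particular, $\phi\in L^\infty([0,T),L^2)\cap L^2([0,T),H^2)$ for all
$T<\infty$.
\end{theorem}

By Rolle's theorem, a smooth profile with finitely many critical points has
finite level sets. Hence Theorem \ref{t:main} contains
\cite[Theorem 1.1]{CZDFM}.

The proof starts from the two quantities estimated in \cite{CZDFM}, namely
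$f=\phi_{\neq}$ and $\psi=\pa_y\av{\phi}$. We add their energies and observe
that, as long as the sum $E$ stays below a given level, the only term that can
make it grow is a constant multiple $K\|f\|_{L^2}^2$. This term is then
cancelled by a small correction of $E$, which is built from the following
operator.

\begin{proposition}\label{p:S}
Let $u$ be as in Theorem \ref{t:main}. For every $\eps>0$ there exist
$\Lambda>0$ and a bounded symmetric operator $S$ on $\rL^2$, mapping $\rH^2$
into itself, such that for all $g\in\rH^2$
\begin{gather}
\|Sg\|_{L^2}\le\Lambda\|g\|_{L^2},\qquad
\|\Delta Sg\|_{L^2}\le\Lambda\|\Delta g\|_{L^2},\label{eq:Sbound}\\
(Sg,u\pa_xg)_{L^2}\ge\|g\|_{L^2}^2-\eps\|\Delta g\|_{L^2}^2 .\label{eq:Spos}
\end{gather}
\end{proposition}

For large $A$ we have $\pa_tf\approx-Au\pa_xf$ in \eqref{eq:A}. By
\eqref{eq:Spos}, the time derivative of $\frac K{2A}(Sf,f)_{L^2}$ is therefore at
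most $-K\|f\|_{L^2}^2$, up to errors that the dissipation absorbs. Thus
$E+\frac K{2A}(Sf,f)_{L^2}$ is a Lyapunov functional. The operator $S$ is
explicit, and \eqref{eq:Spos} follows from one integration by parts and one
change of variables.

Correcting an energy by a small cross term is the basic idea of hypocoercivity
\cite{Vil09}. For shear flows the usual cross term is
$(u'\pa_xg,\pa_yg)_{L^2}$, see \cite{BCZ17}, and it requires derivatives in the
energy. Correctors that are bounded on $L^2$ appear in kinetic theory in
\cite{DMS15} and in the commutator method for averaging lemmas \cite{JLT}. The
closest construction known to us is the singular integral operator that
Bedrossian, He, Iyer and Wang \cite{BHIW} add to the energy to capture inviscid
damping near Couette flow. Our $S$ uses a single translation in $y$ in place of
a singular kernel; finite differences enter the study of enhanced dissipation in
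a different way in \cite{ABN22}. The hypothesis on $u$ says that $u\pa_x$ has no
eigenfunctions with $\av g=0$, in the spirit of the criterion of \cite{CKRZ08}.
We do not recover the enhanced dissipation rates of \cite{CZDFM}, which the
theorem does not require.

Below, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of the
real space $L^2(\T^2)$, and unmarked integrals are over $\T^2$. Functions of $y$
are regarded as functions on $\T^2$, and a prime denotes $\pa_y$. The constants
$c,C,C_j>0$ depend only on $L_1$, $L_2$ and $u$. We use the bound
$\|\nabla g\|^2\le\|g\|\|\Delta g\|$, Poincar\'e's inequality
$\|g\|_{H^2}\le C\|\Delta g\|$ for $g$ of zero mean, and Agmon's inequalities
\begin{equation}\label{eq:agmon}
\|g\|_{L^\infty}\le C\|g\|^{1/2}\|\Delta g\|^{1/2}\quad\text{if }\textstyle\int g=0,
\qquad
\|g'\|_{L^\infty}\le C\|g\|^{1/4}\|g''\|^{3/4}\quad\text{if }g=g(y).
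\end{equation}
The only other result needed for Theorem \ref{t:main} is the Aubin--Lions lemma
\cite{Sim87}: $L^2(0,T;H^2)\cap H^1(0,T;H^{-2})$ embeds compactly in
$L^2(0,T;H^1)$.

Section \ref{s:global} derives Theorem \ref{t:main} from Proposition \ref{p:S},
and Section \ref{s:comm} proves the proposition.

\section{Global existence for a strong shear}\label{s:global}

We work with \eqref{eq:A}, since the function classes in Theorem \ref{t:main}
are unchanged by rescaling time. All estimates are made on Galerkin
approximations, so no local existence or regularity theory is needed.

\subsection{Splitting of the solution and proof of the main theorem}\label{s:split}

Let $P$ be the orthogonal projection onto the Fourier modes whose wave vector
has length at most $N$, where $N^2\ge A$. Let $\phi=\phi^N$ solve the ordinary
differential equation
\begin{equation}\label{eq:gal}
\pa_t\phi+P\big(Au\pa_x\phi+\tfrac12|\nabla\phi|^2\big)+\Delta^2\phi+\Delta\phi=0,
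\qquad\phi(0)=P\phi_0,
\end{equation}
in the range of $P$. The solution exists as long as $\|\phi\|$ remains bounded.
The functions $f=\phi_{\neq}$ and $\psi=\av{\phi}'$ lie in the range of $P$, and
$|\nabla\phi|^2=|\nabla f|^2+2\psi\pa_yf+\psi^2$. Hence
\begin{align}
\pa_tf+AP(u\pa_xf)+\Delta^2f+\Delta f
 +P\big(\tfrac12|\nabla f|^2+\psi\pa_yf\big)_{\neq}&=0,\label{eq:f}\\
\pa_t\psi+\psi''''+\psi''
 +P\big(\psi\psi'+\tfrac12\av{|\nabla f|^2}'\big)&=0.\label{eq:psi}
\end{align}
We define
\[
E=\|f\|^2+\|\psi\|^2,\qquad D=\|\Delta f\|^2+\|\psi''\|^2,\qquad
\kappa=1-\Big(\frac{L_2}{2\pi}\Big)^2>0 .
\]
If $\bar\phi$ is the mean of $\phi$ over $\T^2$, Poincar\'e's inequality gives
\begin{equation}\label{eq:compare}
\|\phi-\bar\phi\|^2\le E\le C\|\Delta\phi\|^2\le CD .
\end{equation}

The energy $E(0)$ involves a derivative of the datum and is not controlled by
$\|\phi_0\|$. (The norm $\|\psi(0)\|$ likewise enters the constant in
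\cite[Lemma 2.1]{CZDFM}.) We therefore begin with a short-time estimate, which
does not see the flow.

\begin{lemma}\label{l:start}
There is $C_0\ge1$ such that the following holds with
$R=C_0(1+\|\phi_0\|^2)^3$. For all $A$ and $N$ there is $t_0\ge0$ such that
$\phi$ exists on $[0,t_0]$ and
\[
\|\phi(t)\|^2+\int_0^t\|\Delta\phi\|^2\,\dd s\le R\quad\text{for }t\le t_0,
\qquad E(t_0)\le R .
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq:gal} with $\phi$ gives
\[
\frac12\ddt\|\phi\|^2+\|\Delta\phi\|^2
=\|\nabla\phi\|^2-\frac12\int\phi|\nabla\phi|^2
\le(1+\|\phi\|_{L^\infty})\|\phi\|\|\Delta\phi\| .
\]
By \eqref{eq:agmon},
$\|\phi\|_{L^\infty}\le C\|\phi\|+C\|\phi\|^{1/2}\|\Delta\phi\|^{1/2}$. Young's
inequality then shows that
$Y(t)=1+\|\phi(t)\|^2+\int_0^t\|\Delta\phi\|^2\,\dd s$ satisfies
$\ddt Y\le CY^3$. Since $Y(0)\le M:=1+\|\phi_0\|^2$, we have $Y\le2M$ up to the
time $\tau=cM^{-2}$. Consequently $\|\Delta\phi(t_0)\|^2\le2M/\tau$ for some
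$t_0\in[0,\tau]$, and $E(t_0)\le CM^3$ by \eqref{eq:compare}.
\end{proof}

Given $\eps>0$, take $S$ and $\Lambda$ from Proposition \ref{p:S} and put
$J=\frac12(Sf,f)$. In Subsection \ref{s:energy} we prove that, as long as $\phi$
exists,
\begin{align}
\ddt E+\kappa D&\le C_1(1+E)^4\|f\|^2,\label{eq:E}\\
\frac1A\ddt J+\|f\|^2&\le\Big(\eps+\frac{C_2\Lambda}{A}(1+E)^{1/2}\Big)D .\label{eq:J}
\end{align}
The theorem follows by adding a multiple of the second inequality to the first.

\begin{proof}[Proof of Theorem \ref{t:main}]
With $R$ from Lemma \ref{l:start}, choose in this order
\begin{equation}\label{eq:choice}
K=C_1(1+4R)^4,\qquad \eps=\frac{\kappa}{4K},\qquad
A_0=2+K\Lambda\Big(1+\frac{4C_2}{\kappa}(1+4R)^{1/2}\Big),
\end{equation}
where $\Lambda$ corresponds to this $\eps$. Then $\nu_0=1/A_0$ depends only on
$L_1$, $L_2$, $u$ and $\|\phi_0\|$. Let $A>A_0$ and set
\[
V=E+\frac KAJ .
\]
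Since $|J|\le\frac\Lambda2E$ and $A\ge K\Lambda$, we have
$\frac12E\le V\le\frac32E$. Whenever $E\le4R$, adding $K$ times \eqref{eq:J} to
\eqref{eq:E} cancels the terms in $\|f\|^2$ and leaves
\[
\ddt V+\frac\kappa2D\le0 .
\]
Thus, if $E\le4R$ on $[t_0,t]$, then
\begin{equation}\label{eq:3R}
E(t)+\kappa\int_{t_0}^tD\,\dd s\le2V(t_0)\le3R .
\end{equation}
By continuity $E$ never reaches $4R$ after time $t_0$, so \eqref{eq:3R} holds
for as long as $\phi$ exists. The mean is controlled as well, because
integrating \eqref{eq:gal} gives
$|\ddt\bar\phi|=\|\nabla\phi\|^2/(2L_1L_2)\le CD$. Together with
\eqref{eq:compare} and Lemma \ref{l:start}, this shows that $\phi^N$ is global
and that
\begin{equation}\label{eq:uniform}
\sup_{t\ge0}\|\phi^N(t)\|^2+\int_0^\infty\|\Delta\phi^N\|^2\,\dd t\le CR^2 .
\end{equation}

It remains to let $N\to\infty$ with $A$ fixed. Since $L^1\subset H^{-2}$ and
$\|\nabla\phi^N\|^2\le\|\phi^N\|\|\Delta\phi^N\|$, it follows from
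\eqref{eq:gal} and \eqref{eq:uniform} that $\phi^N$ is bounded in
$L^2(0,T;H^2)\cap H^1(0,T;H^{-2})$ for every $T$. By the Aubin--Lions lemma, a
diagonal subsequence converges to some $\phi$ weakly in these spaces and
strongly in $L^2(0,T;H^1)$, for every $T$. In particular
$|\nabla\phi^N|^2\to|\nabla\phi|^2$ in $L^1((0,T)\times\T^2)$, and
$\phi(0)=\phi_0$. Testing \eqref{eq:gal} with a fixed trigonometric polynomial
and passing to the limit, we find that $\phi$ is a global weak solution of
\eqref{eq:A}. It inherits the bound \eqref{eq:uniform}.
\end{proof}

\subsection{Energy estimates}\label{s:energy}

We now prove the two inequalities used above. The first does not involve the
flow.

\begin{lemma}\label{l:E}
Inequality \eqref{eq:E} holds.
\end{lemma}

\begin{proof}
Test \eqref{eq:f} with $f$ and \eqref{eq:psi} with $\psi$, and add. Since
$(u\pa_xf,f)=(\psi\psi',\psi)=0$, integration by parts gives
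\[
\frac12\ddt E+D-\|\psi'\|^2
=\|\nabla f\|^2-\frac12\int f|\nabla f|^2
+\frac12\int\psi'\big(f^2+|\nabla f|^2\big).
\]
On the left, $\|\psi'\|^2\le(L_2/2\pi)^2\|\psi''\|^2\le(1-\kappa)D$. On the
right, $\|f\|^2+\|\nabla f\|^2\le C\|f\|D^{1/2}$, while \eqref{eq:agmon} and
Poincar\'e's inequality give
$\|f\|_{L^\infty}+\|\psi'\|_{L^\infty}\le CE^{1/8}D^{3/8}$. By Young's
inequality,
\[
\frac12\ddt E+\kappa D\le C\big(D^{1/2}+E^{1/8}D^{7/8}\big)\|f\|
\le\frac\kappa2D+C\|f\|^2+CE\|f\|^8 .
\]
The claim follows because $\|f\|^6\le E^3$.
\end{proof}

The second inequality is the only place where the flow is exploited.

\begin{lemma}\label{l:J}
Inequality \eqref{eq:J} holds.
\end{lemma}

\begin{proof}
Let $g=Sf\in\rH^2$. As $S$ is symmetric, $\ddt J=(g,\pa_tf)$, and \eqref{eq:f}
gives
\[
\ddt J+A(g,u\pa_xf)
=A(g-Pg,u\pa_xf)-(\Delta g,\Delta f+f)
-\big(Pg,\tfrac12|\nabla f|^2+\psi\pa_yf\big).
\]
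We have $A\|g-Pg\|\le AN^{-2}\|\Delta g\|\le\|\Delta g\|$ and
$\|Pg\|_{L^\infty}\le C\|\Delta g\|$. By \eqref{eq:Sbound}, the right-hand side
is therefore at most
\[
C\|\Delta g\|\big(\|\Delta f\|+\|\nabla f\|^2+\|\psi\|\|\nabla f\|\big)
\le C\Lambda\big(1+\|f\|+\|\psi\|\big)\|\Delta f\|^2
\le C_2\Lambda(1+E)^{1/2}D .
\]
On the left, $(g,u\pa_xf)\ge\|f\|^2-\eps D$ by \eqref{eq:Spos}. Dividing by $A$
yields \eqref{eq:J}.
\end{proof}

\begin{remark}
Weak solutions are unique, so the solution above is the one considered in
\cite{CZDFM}. Indeed, the difference $z=\phi_1-\phi_2$ of two weak solutions of
\eqref{eq:A} satisfies
\[
\frac12\ddt\|z\|^2+\|\Delta z\|^2
=\|\nabla z\|^2+\frac14\int z^2\Delta(\phi_1+\phi_2)
\le\|\Delta z\|^2+C\big(1+\|\Delta(\phi_1+\phi_2)\|^2\big)\|z\|^2,
\]
and Gr\"onwall's lemma applies.
\end{remark}

\section{The commutator estimate}\label{s:comm}

In this section we construct $S$. The idea is that the streamlines at heights
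$y$ and $y+h$ move with the relative velocity
\[
\sigma(y)=u(y)-u(y+h),
\]
so that a correlation between them can detect the shear wherever $\sigma\ne0$.

\begin{proof}[Proof of Proposition \ref{p:S}]
Let $h>0$ and $w\in C^\infty(\T^1)$, both to be chosen. For $g\in\rL^2$ define
\[
Sg=\pa_x^{-1}Bg,\qquad (Bg)(x,y)=w(y-h)\,g(x,y-h)-w(y)\,g(x,y+h),
\]
where $\pa_x^{-1}$ is the antiderivative in $x$ with zero average in $x$. The
operators $\pa_x^{-1}$ and $B$ commute and are antisymmetric on $\rL^2$, so $S$
is symmetric. Both are bounded on $\rL^2$ and on $\rH^2$, and \eqref{eq:Sbound}
holds with $\Lambda=C\|w\|_{C^2}$.

Let $g\in\rH^2$ and write $g^h(x,y)=g(x,y+h)$. We integrate by parts in $x$ and
then replace $y$ by $y+h$ in the term containing $w(y-h)$. This gives the
identity
\begin{equation}\label{eq:key}
(Sg,u\pa_xg)=-(Bg,ug)=\int w\sigma\,g\,g^h .
\end{equation}
Since $\|g-g^h\|\le h\|\pa_yg\|$ and $\|g\|_{L^\infty}\le C\|\Delta g\|$, it
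follows that
\begin{equation}\label{eq:error}
\|g\|^2-(Sg,u\pa_xg)=\int g\,(g-g^h)+\int(1-w\sigma)\,g\,g^h
\le C_3\big(h+\|1-w\sigma\|_{L^1(\T^1)}\big)\|\Delta g\|^2,
\end{equation}
with $C_3$ independent of $h$ and $w$.

We now make the last factor in parentheses small. For each $y$, the set of $h$
with $u(y+h)=u(y)$ has measure zero. By Fubini's theorem we can therefore fix
$h<\eps/(2C_3)$ such that $\sigma\ne0$ almost everywhere. For
\[
w=\frac{\sigma}{\sigma^2+\delta},\qquad\text{we have}\qquad
1-w\sigma=\frac{\delta}{\sigma^2+\delta}\longrightarrow0
\quad\text{in }L^1(\T^1)\text{ as }\delta\downarrow0,
\]
by dominated convergence. Fix $\delta$ so that
$\|1-w\sigma\|_{L^1(\T^1)}<\eps/(2C_3)$. If $u$ is smooth, so is $w$. Otherwise
we replace $w$ by a mollification close enough in $L^1$, which preserves this
strict inequality because $\sigma$ is bounded. Now \eqref{eq:error} gives
\eqref{eq:Spos}.
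\end{proof}

\begin{remark}
Under the hypothesis of \cite{CZDFM} the threshold is explicit. Suppose that $u$
is smooth, that its set $Z$ of critical points is finite, and that at each of
them one of $u'',\dots,u^{(m)}$ is nonzero. Then
$|u'(y)|\ge c\operatorname{dist}(y,Z)^{m-1}$, so $|\sigma(y)|\ge ch^m$ whenever
$\operatorname{dist}(y,Z)\ge2h$. For $0<h<1$ and $\delta=h^{2m+1}$ this gives
$\|1-w\sigma\|_{L^1(\T^1)}\le Ch$ and $\|w\|_{C^2}\le C\delta^{-3/2}$. Choosing
$h=c\eps$ in \eqref{eq:error}, we get $\Lambda\le C\eps^{-3m-3/2}$ for
$\eps\le1$. By \eqref{eq:choice}, one may then take
\[
\nu_0=c\,\big(1+\|\phi_0\|^2\big)^{-(36m+32)} .
\]
The exponent has not been optimized. The dependence on the data is polynomial,
whereas the smallness conditions in \cite[Section 2]{CZDFM} involve a constant
that is exponential in $\|(\phi_0)_{\neq}\|^{8/3}$.
\end{remark}

\end{document}
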